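\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title{Dynamic Stochastic Choice with Finite Data:\\ Costly versus Passive Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An analyst observes how often agents follow each path through some decision trees, together with the objective states that occur. She does not observe what the agents know. We characterize such data when agents choose in every period what to learn about states and tastes, at a private and history-dependent cost. Apart from exogeneity of states and lotteries, one axiom, No Improving Reallocation, is necessary and sufficient on any finite or infinite collection of trees. With finite data the axiom can be checked, and sharp counterfactual bounds computed, in polynomial time.

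The opposite holds when learning is passive, as in dynamic random subjective expected utility. Deciding whether finite data fit that model is EXPTIME-complete. This is so even with a fixed number of states, a known taste, and one accept-or-reject decision per tree. Passive Bayesian learning therefore has no polynomial-time revealed preference test, a conclusion that needs no unproved hypothesis from complexity theory.
\end{abstract}

\section{Introduction}

Choices made over time carry traces of what the chooser has learned. Frick, Iijima and Strzalecki (2019) characterize the choice frequencies of an expected utility agent whose private information evolves stochastically. Duraj (2018) adds beliefs about objective states that the analyst later observes. Their main representation theorems rest on two assumptions: information arrives whatever the stakes, and the analyst sees behavior in every decision tree. Duraj ends by asking for a theory with information acquisition and for characterizations that apply to finite data sets. This paper takes up both questions for agents with correct beliefs. The model with information acquisition turns out to have a simple complete test, while the model without it provably has no efficient one.

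In our general model an agent chooses an experiment in each period, after seeing her current menu. Its cost may depend in any way on her private type and on her earlier experiments and signals. We show that data fit this model exactly when one cannot raise average utility by reassigning the learning routines used at the nodes of the observed trees, while holding fixed how often each routine is used. The balance is required node by node. This reflects the agent's freedom to revise her learning as events unfold, and it makes the axiom stronger than static conditions applied to entire plans.

Under passive learning one signal process must explain all the trees at once. We show that a process with $T$ dates can be made to carry out $2^T$ steps of an arbitrary computation, even though its beliefs lie in a simplex of fixed dimension. The frequencies with which $O(T)$ bets are accepted suffice to force this. Testing passive learning is consequently EXPTIME-complete. It cannot be reduced in polynomial time to a system of Afriat-type linear inequalities, with or without auxiliary variables.

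The closest predecessor of our characterization is Caplin and Dean (2015), who treat static costly learning with a known utility, building on Caplin and Martin (2015). De Oliveira and Lamba (2025) use deviation rules to characterize exogenous learning in a single dynamic problem. Our axiom reduces to the conditions of these papers in their settings. Lin (2022) studies static inattention on a rich domain. De Oliveira, Denti, Mihm and Ozbek (2017) and Dillenberger, Krishna and Sadowski (2023) study information choice through preferences over menus.

On the passive side, Lu (2016) gives the static theory on a rich domain. Deb and Renou (2021) and Doval, Eilat, Liu and Zhou (2024) study when several decision makers or problems can share one information structure. Kashaev, Aguiar, Pl\'avala and Gauthier (2023) and Chambers, Masatlioglu and Turansick (2024) treat finite dynamic data without a Bayesian link between dates. Testing static random utility is NP-hard (Smeulders, Cherchye and De Rock, 2021), but there consistency always has a short certificate, by Carath\'eodory's theorem. For passive learning it has none, unless NP equals EXPTIME.

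Several of our tools are borrowed. Recovering costs by duality follows Afriat (1967) and Rochet (1987). Simulating a Turing machine by a piecewise-affine map is a known device, which we take from Siegelmann and Sontag (1995). Balaji et al.\ (2019) show that iterating such maps exponentially often is EXPTIME-complete. Evaluating circuits by linear programs goes back to Dobkin, Lipton and Reiss (1979), and halving a computation to Savitch (1970). What we add is a way to run the computation inside a belief martingale of fixed dimension, and to enforce it by choice frequencies that do not reveal its outcome.

Section \ref{sec:costly} sets up the model, characterizes costly learning and gives the test. Section \ref{sec:passive} treats passive learning, and Section \ref{sec:conc} concludes. The appendices contain all proofs. We begin with two examples.

\subsection{Examples}

\subsubsection{An audit}\label{sec:audit}

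A firm has two accounts, each independently in order with probability $\frac12$. In problem $A$ a coin toss at date 0 selects an account, and at date 1 an auditor earns 2 for a correct report on it. In problem $B_i$ account $i$ is selected for sure, and a correct report earns 3. Suppose her report is always correct in $A$, and is independent of the accounts in $B_1$ and $B_2$.

First treat everything she learns in a problem as one static experiment. Moving the experiment of $A$ to $B_i$ raises her expected reward there from $\frac32$ to $\frac94$, since half of the time she examines the wrong account. Moving the experiment of $B_i$ to $A$ lowers her reward there from 2 to 1. No cycle of such swaps gains, so the static conditions hold.

Yet no sequential cost explains the data. Give agents in $B_i$ the routine followed in $A$ after account $i$ is selected. Give equally many agents in $A$ the routines of $B_1$ and $B_2$, in equal shares. Every routine is used as often as before, so total cost is unchanged. The first group gains $\frac32$ per head and the second loses only 1.

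\subsubsection{A forecaster}\label{sec:forecaster}

A forecaster learns passively about three states and knows the true one at date $T$. At date $T-1$ her belief is the midpoint of a side of the simplex. These midpoints form a smaller triangle, whose own midpoints are her possible beliefs at date $T-2$, and so on. A few bets per date reveal these beliefs. Since beliefs form a martingale, each must split evenly between the ends of the side it bisects. Data showing only three beliefs per date thus force $2^T$ private histories. Our lower bound attaches one step of a computation to each of them.

\section{Dynamic Choice with Costly Learning}\label{sec:costly}

\paragraph{Set up.}
Dates are $t=0,\dots,T$. At the end of date $t$ an objective state $s_t$ from a finite set $S_t$ becomes public. There is also a taste parameter $\theta$ from a finite set $\Theta$, which the analyst never sees and the agent may learn only gradually. Put $S=\prod_tS_t$ and $\Omega=S\times\Theta$, with typical element $\omega=(s,\theta)$.

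A \emph{decision problem} is a finite tree, identified with its root at date 0. At a node $a$ of date $t\le T$ the agent picks an act from a finite menu $F(a)$. Given the act $f$ and the state $s_t$, a lottery selects a node of date $t+1$. We write $\Gamma(a,f,s_t)$ for the support of this lottery and $p(a')$ for the probability it gives to $a'$. Each node records the path leading to it, and $r(a)$ is the product of the lottery probabilities on that path.

Nodes of date $T+1$ are \emph{leaves}, and the others are \emph{decision nodes}. A leaf $\ell$ gives utility $u(\ell,\theta)$, for instance the discounted felicity of the prizes along its path. Its sequence of states is $s(\ell)$.

\paragraph{The observable.}
The analyst has a nonempty collection $\D$ of problems with disjoint node sets. For each $A\in\D$ she observes a probability distribution over the leaves of $A$. We write $\rho(\ell)$ for these probabilities, $\rho(a)$ for the probability of passing through $a$, and $\rho(a,s)$ for the probability of doing so when the state sequence is $s$. This is the dynamic augmented stochastic choice function of Duraj (2018), restricted to $\D$.

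\paragraph{Discussion.}
The analyst specifies $\Theta$ and $u$, but not the distribution of tastes. The agent's current taste is a conditional expectation, so it can range over the whole convex hull of the listed utilities. A known taste is the case $|\Theta|=1$. If money enters utility linearly, the vertices of a large simplex cover any bounded set of tastes over finitely many prizes. Payoff-relevant states that the analyst does not observe can also be placed in $\Theta$.

\subsection{Representation}

\begin{definition}
A \emph{learning technology} consists of a prior on $\Omega$, a law for a private type given $\omega$, and the following objects for each date $t$:
\begin{enumerate}
\item measurable spaces of experiments $e_t$ and signals $\eta_t$;
\item a probability kernel giving the law of $\eta_t$ given $(\omega,h_t,e_t)$;
\item a measurable cost $c_t(e_t,h_t)\in[0,\infty]$.
\end{enumerate}
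Here the \emph{private record} $h_t$ lists the type and all earlier experiments, signals and objective states. The technology is \emph{passive} if there is one experiment at each date and it is free.
\end{definition}

At date $t$ the agent sees her node, buys an experiment, observes its signal and picks an act. Then $s_t$ is revealed, and the lottery is drawn independently of everything else. A strategy chooses experiments and acts as measurable functions of all she has seen and of an independent private random seed. Her payoff is $\E[u(\ell,\theta)-\sum_tc_t]$.

\begin{definition}
The data $\rho$ have a \emph{costly learning representation} if there is one technology such that, in every $A\in\D$, some optimal strategy with finite expected cost generates $\rho$. They have a \emph{passive representation} if the technology can be chosen passive.
\end{definition}

Private types allow for a population with heterogeneous costs. The definition also covers dynamic rational inattention with entropy costs, as in Steiner, Stewart and Mat\v ejka (2017). The passive case corresponds to Duraj's Evolving SEU model with correct beliefs, except that here the candidate tastes are listed in advance and may be correlated with the states.

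\subsection{Axiomatic Characterization}

\paragraph{Axiom 1: Exogeneity.} For each $s\in S$, the probability $\rho(A,s)$ is the same for all $A\in\D$, and $\rho(a',s)/p(a')$ is the same for all $a'$ in the support of any one lottery.

\medskip
The agent can neither influence the states nor foresee the lotteries. We next fill in the unobserved tastes in a way that respects the same restrictions.

A \emph{completion} of $\rho$ is a family $\beta(\ell,\theta)\ge0$ with $\sum_\theta\beta(\ell,\theta)=\rho(\ell)$. For $\omega=(s,\theta)$, let $\beta(a,\omega)$ be the sum of $\beta(\ell,\theta)$ over the leaves at or below $a$ with $s(\ell)=s$. The completion is \emph{admissible} if Axiom 1 holds with $\beta(\cdot,\omega)$ in place of $\rho(\cdot,s)$, for every $\omega$. Admissible completions exist if and only if Axiom 1 holds, because all mass can be put on one $\theta$.

\begin{definition}
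An \emph{imitation} $\iota$ consists of a \emph{script} $A\in\D$, an \emph{actual problem} $B(\iota)\in\D$, and two rules that recursively match nodes of $A$ with nodes of $B(\iota)$. The roots are matched. For each matched pair $(a,b)$ of date-$t$ decision nodes and each $f\in F(a)$:
\begin{enumerate}
\item the first rule names an act $g\in F(b)$;
\item for each $s_t$ and each $b'\in\Gamma(b,g,s_t)$, the second rule names a node $a'\in\Gamma(a,f,s_t)$, and $(a',b')$ is then matched.
\end{enumerate}
\end{definition}

An imitator is at $b$ but learns as though she were at $a$. When she would have chosen $f$, she chooses $g$. She then decides for herself which outcome of the script's lottery to follow. Her \emph{usage} of a decision node $a$ and her expected utility are
\[
n_\iota(a)=\sum_{b:\,(a,b)\text{ matched}}\frac{r(b)}{r(a)},\qquad
\Pi_\iota(\beta)=\sum_{(\ell,\ell')\text{ matched}}\frac{r(\ell')}{r(\ell)}\sum_\theta\beta(\ell,\theta)\,u(\ell',\theta).
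\]
The \emph{faithful} imitation of $B$ matches each node of $B$ with itself, and we denote it by $B$. Thus $n_B$ is the indicator of the decision nodes of $B$, and $\Pi_B(\beta)$ is the expected utility of the observed behavior.

A \emph{reallocation} is a finitely supported probability $\lambda$ on imitations that leaves the usage of every decision node unchanged:
\[
\sum_\iota\lambda(\iota)\,n_\iota=\sum_\iota\lambda(\iota)\,n_{B(\iota)} .
\]
Its \emph{gain} is $G_\lambda(\beta)=\sum_\iota\lambda(\iota)\,[\Pi_\iota(\beta)-\Pi_{B(\iota)}(\beta)]$.

\paragraph{Axiom 2: No Improving Reallocation.} No reallocation has a strictly positive gain under every admissible completion.

\begin{theorem}\label{thm:costly}
Let $\D$ be finite or infinite. The following are equivalent.
\begin{enumerate}
\item[(i)] $\rho$ has a costly learning representation.
\item[(ii)] $\rho$ satisfies Axioms 1 and 2.
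\item[(iii)] There are an admissible completion $\beta$ and real numbers $C(a)$, one for each decision node, such that for every imitation $\iota$
\begin{equation}\label{eq:afriat}
\Pi_\iota(\beta)-C\cdot n_\iota\ \le\ \Pi_{B(\iota)}(\beta)-C\cdot n_{B(\iota)} .
\end{equation}
\end{enumerate}
Moreover, the representation can be chosen so that every experiment has finitely many signals and the agent can always stop learning at no cost.
\end{theorem}

One can read $C(a)$ as the expected spending on information at $a$. When $T=0$ and $|\Theta|=1$, reallocations are mixtures of cycles of problems. Cycles of length one give the No Improving Action Switches condition of Caplin and Dean, and longer ones give their No Improving Attention Cycles. With one problem and no lotteries, every imitation is a reallocation, and imitations are the pure deviation rules of de Oliveira and Lamba. The audit in Section \ref{sec:audit} exhibits a reallocation with gain $\frac14$ that neither special case detects.

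\subsection{Testing and Prediction}

A \emph{finite data set} is a finite $\D$, listed node by node, with rational $p$, $u$ and $\rho$. There can be exponentially many imitations, but they need not be enumerated.

\begin{theorem}\label{thm:poly}
For finite data sets the following tasks take polynomial time.
\begin{enumerate}
\item Deciding whether $\rho$ has a costly learning representation.
\item Computing the sup-norm distance from $\rho$ to the nearest data that have one.
\item Given a new problem $B$, computing the largest and smallest probability of a set of its leaves over all extensions of $\rho$ to $\D\cup\{B\}$ that have one.
\end{enumerate}
\end{theorem}

\section{Passive Learning}\label{sec:passive}

Suppose that the only uncertainty is the final state $s_T$ and that the taste is known. A \emph{bet} $g\in\R^{S_T}$ \emph{at date $t$} is the problem whose only decision, taken at date $t$, is whether to accept utility $g(s_T)$ or to reject it and get zero. The data for a bet are the joint frequencies of this decision and $s_T$. After rescaling, payoffs can be paid as chances of the better of two prizes. On these problems passive learning is the Evolving SEU model with a deterministic taste and correct beliefs.

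Recall that EXPTIME is the class of problems decidable in time $2^{\mathrm{poly}(n)}$, where $n$ is the length of the input. Hardness below refers to polynomial-time many-one reductions.

\begin{theorem}\label{thm:passive}
Deciding whether a finite data set has a passive representation is EXPTIME-complete. There is a constant $K$ such that it remains so when $|\Theta|=1$, $|S|=K$ and every problem is a bet.
\end{theorem}

The result does not exploit the freedom to break ties. Whenever one of our instances has a passive representation, it has one in which ties are broken by a fair coin.

\begin{corollary}
For some $c>0$, no deterministic algorithm decides passive representability in time $O(2^{n^c})$. In particular, no system of linear inequalities that can be written down in polynomial time is solvable exactly when the data have a passive representation.
\end{corollary}

This follows from the time hierarchy theorem (Hartmanis and Stearns, 1965) and the polynomial solvability of linear programs (Khachiyan, 1979).

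The difficulty comes from the number of dates. With one date and $K$ states, the indifference hyperplanes of the bets cut the simplex into cells with polynomially many vertices in all. Any posterior can be split into vertices of its cell without making its choices suboptimal. So a small linear program suffices in that case.

\paragraph{Idea of the proof.}
We write a computation as a chain $y_0,\dots,y_{2^T}$ whose consecutive pairs lie in a fixed polytope. The agent's belief includes the triangle of Section \ref{sec:forecaster} and three vector registers. Each private history is responsible for a segment of the chain. It holds minus the left endpoint in one register, the right endpoint in another, and zero in the third. At the next date the history splits in two, and the halves use the third register for the midpoint, with opposite signs. The martingale property forces them to agree on that midpoint. The registers are reused like the pegs in the Tower of Hanoi, which keeps the dimension fixed. Finally, a random sign hides their contents from the choice frequencies, so the data can be written down without performing the computation.

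\section{Conclusion}\label{sec:conc}

Dynamic choice with costly learning is characterized by exogeneity and the absence of improving reallocations, on whatever trees the analyst happens to observe. This gives an efficient test and sharp predictions. The further assumption that learning is passive cannot be tested efficiently, even in a fixed state space.

The results have three limits. We assume correct beliefs, so misspecified learners who acquire information are not covered. The constant $K$ comes from a Turing machine and we have not tried to make it small. And the lower bound concerns exact consistency: it relies on very fine distinctions between beliefs and does not rule out efficient tests that tolerate sampling error.

\appendix

\section{Proofs for Costly Learning}

\subsection{Proof of Theorem \ref{thm:costly}: Necessity}

\paragraph{(i) implies (iii).}
Let $\sigma_A$ be the optimal strategy that generates the data in $A$. Under $\sigma_A$, let $\beta(\ell,\theta)$ be the probability of $(\ell,\theta)$. For a date-$t$ decision node $a$ of $A$, let $C(a)=\E[c_t\one\{a\text{ is reached}\}]$. Then $\beta$ is admissible, because $\omega$ follows the prior and lotteries are independent draws.

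An imitation $\iota$ with script $A$ defines a strategy in $B=B(\iota)$. The agent keeps track of a script node $a$ and runs $\sigma_A$ on her true record and seed as though she were at $a$. She buys the experiment it prescribes, translates its act by the first rule, and updates $a$ by the second rule.

Fix a matched pair $(a,b)$. Consider the joint law of $\omega$, the seed, the record and the current experiment, restricted to the event that the imitator is at $(a,b)$. Compare it with the same law under $\sigma_A$, restricted to the event that $a$ is reached. Both are built from the same prior and kernels. Both require that the states on the path to $a$ occur and that $\sigma_A$ prescribes the acts on that path. They differ only in their lottery factors, $r(b)$ and $r(a)$, so the first is $r(b)/r(a)$ times the second.

The imitator therefore has expected utility $\Pi_\iota(\beta)$ and expected cost $C\cdot n_\iota$. Optimality of $\sigma_B$ gives \eqref{eq:afriat}.

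\paragraph{(iii) implies (ii).}
Summing the admissibility conditions over $\theta$ gives Axiom 1. Averaging \eqref{eq:afriat} under a reallocation cancels the cost terms and gives $G_\lambda(\beta)\le0$.

\subsection{Proof of Theorem \ref{thm:costly}: Sufficiency}

Steps 1--3 show that (ii) implies (iii), and Steps 4--6 that (iii) implies (i).

\medskip\noindent\emph{Step 1: one completion serves for all reallocations.}
The admissible completions form a nonempty convex set, compact in the product topology. Each $G_\lambda$ is linear and depends on finitely many coordinates. Mixtures of reallocations are reallocations. Hence, for finitely many reallocations, Axiom 2 and the minimax theorem give a completion under which all their gains are nonpositive. By compactness there is one admissible $\beta$ with $G_\lambda(\beta)\le0$ for all $\lambda$. Fix it, and write
\[
d_\iota=n_\iota-n_{B(\iota)},\qquad G_\iota=\Pi_\iota(\beta)-\Pi_{B(\iota)}(\beta).
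\]

\noindent\emph{Step 2: every imitation belongs to a reallocation.}
Let $\iota$ have script $A$ and actual problem $B$. Extend its first rule arbitrarily to unmatched pairs. Draw each value $a'$ of the second rule independently, with probability $p(a')$. This finite lottery over imitations gives $\iota$ positive probability.

Let $w(a)$ be the expectation of $\sum_br(b)$ over the nodes $b$ matched with $a$. Then $w(A)=1$, and $w(a')=p(a')w(a)$ for each successor $a'$ of $a$. So $w=r$ on $A$, and the expected usage is $n_A$. The same construction with script $B$ and actual problem $A$ has expected usage $n_B$. The equal mixture of the two lotteries is a reallocation.

It follows that $-d_\iota$ is a nonnegative combination of vectors $d_{\iota'}$. The convex cone generated by all the $d_\iota$ is therefore a vector space $V$.

\medskip\noindent\emph{Step 3: the numbers $C(a)$.}
For $d\in V$ put
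\[
\Phi(d)=\sup\Big\{\sum_\iota\mu_\iota G_\iota:\ \mu\ge0\text{ finitely supported},\ \sum_\iota\mu_\iota d_\iota=d\Big\}.
\]
This function is superadditive, positively homogeneous and never $-\infty$. Step 1 gives $\Phi(0)=0$, so $\Phi(d)\le-\Phi(-d)<\infty$. By the Hahn--Banach theorem some linear functional dominates $\Phi$ on $V$. Extend it to all finitely supported vectors and let $C(a)$ be its coefficients. Then $G_\iota\le\Phi(d_\iota)\le C\cdot d_\iota$, which is \eqref{eq:afriat}.

\medskip\noindent\emph{Step 4: experiments.}
Now let $(\beta,C)$ be as in (iii). Take $\beta(A,\cdot)$ as the prior, with a single type. The date-$t$ experiments are the date-$t$ decision nodes of the problems in $\D$. Every root is feasible at date 0. After experiment $a$, signal $f$ and state $s_t$, the feasible experiments are those in $\Gamma(a,f,s_t)$. All others have infinite cost.\footnote{Number acts and successors by integers. A record is then an element of $\D$ followed by finitely many integers, and discrete $\sigma$-algebras make everything measurable.}

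Given $\omega$, whose date-$t$ state is $s_t$, experiment $a$ sends the signal $f\in F(a)$ with probability
\[
\sum_{a'\in\Gamma(a,f,s_t)}\beta(a',\omega)\Big/\beta(a,\omega).
\]
The signal is arbitrary if the denominator is zero. By admissibility the numerator equals $\beta(a',\omega)/p(a')$ for each $a'$ in the sum.

The pure strategies in $B$ that use only feasible experiments are precisely the imitations with actual problem $B$. (The second rule is immaterial at leaves.) By induction on the date, such a strategy is at the matched pair $(a,b)$ in state $\omega$ with probability
\begin{equation}\label{eq:reach}
\beta(a,\omega)\,r(b)/r(a).
\end{equation}
So its expected utility is $\Pi_\iota(\beta)$, and the faithful imitation generates the data.

\medskip\noindent\emph{Step 5: nonnegative costs.}
Put $m=0$ at leaves, and define recursively
\[
m_*(a,f,s_t)=\min_{a'\in\Gamma(a,f,s_t)}m(a'),\qquad
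m(a)=\frac{C(a)}{r(a)}+\sum_{f,s_t}m_*(a,f,s_t).
\]
For a non-root node $a'\in\Gamma(a,f,s_t)$ let $\hat C(a')=r(a')[m(a')-m_*(a,f,s_t)]\ge0$. Under any imitation, the weights $r(a')n_\iota(a')$ on $\Gamma(a,f,s_t)$ sum to $r(a)n_\iota(a)$. Telescoping gives, for script $A$,
\[
C\cdot n_\iota=m(A)+\sum_{a'\ne A}\hat C(a')\,n_\iota(a').
\]
In particular, an imitation whose second rule always picks minimizers of $m$ has $C\cdot n_\iota=m(A)$. Apply \eqref{eq:afriat} to such imitations in one fixed problem $B$. Their expected utility is at least the least utility in $B$, so $\underline m=\inf_Am(A)$ is finite. Set $\hat C(A)=m(A)-\underline m$. Then $\hat C\ge0$ and $\hat C\cdot n_\iota=C\cdot n_\iota-\underline m$, so $\hat C$ satisfies \eqref{eq:afriat}.

Call $a$ \emph{null} if $\rho(a)=0$. The nodes in the support of a lottery are all null or all non-null, and descendants of null nodes are null. Let $C^\circ$ equal $\hat C$ at non-null nodes and zero at null ones. Given $\iota$, change it to an imitation $\iota'$ that picks minimizers whenever it picks a null node and otherwise acts like $\iota$. With $B=B(\iota)$,
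\[
\Pi_\iota-C^\circ\cdot n_\iota=\Pi_{\iota'}-\hat C\cdot n_{\iota'}
\le\Pi_B-\hat C\cdot n_B\le\Pi_B-C^\circ\cdot n_B .
\]
So $C^\circ$ also satisfies \eqref{eq:afriat}.

\medskip\noindent\emph{Step 6: optimality.}
Let a feasible experiment $a$ cost $C^\circ(a)/\rho(a)$, or zero if $a$ is null. By \eqref{eq:reach} the expected cost of $\iota$ is $C^\circ\cdot n_\iota$. Inequality \eqref{eq:afriat} then says that the faithful imitation is optimal among pure strategies. Averaging over the seed shows that it is optimal among all strategies.

Finally, add at each date a free uninformative experiment, after which no other kind is feasible. This does not raise the value of any problem. From any later stage the agent could already follow minimizers at zero cost and ignore their signals, and at date 0 she could do so at arbitrarily small cost. \qed

\subsection{Proof of Theorem \ref{thm:poly}}

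For nodes $a,b$ with the same date and the same past states, define
\begin{align*}
J(\ell,\ell')&=\frac1{r(\ell)}\sum_\theta\beta(\ell,\theta)\,u(\ell',\theta),\\
J(a,b)&=-\frac{C(a)}{r(a)}+\sum_{f\in F(a)}\ \max_{g\in F(b)}\ \sum_{s_t}\ \sum_{b'\in\Gamma(b,g,s_t)}p(b')\max_{a'\in\Gamma(a,f,s_t)}J(a',b').
\end{align*}
By backward induction, $J(A,B)$ is the maximum of $\Pi_\iota(\beta)-C\cdot n_\iota$ over imitations with script $A$ and actual problem $B$. So \eqref{eq:afriat} says that $J(A,B)\le\Pi_B(\beta)-C\cdot n_B$ for all $A,B\in\D$.

The recursion is increasing in the later values of $J$. We may therefore replace each $J(a,b)$ and each maximum by a variable bounded below by the corresponding expressions. This gives a linear system of polynomial size in $\beta$, $C$ and the new variables. Admissibility adds polynomially many linear equations, since every problem has at least $|S|$ leaves. Theorem \ref{thm:costly} now proves part 1.

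The data enter only through the equations $\sum_\theta\beta(\ell,\theta)=\rho(\ell)$. Treating some or all of the distributions in $\rho$ as variables turns parts 2 and 3 into linear programs as well. \qed

\section{Proof of Theorem \ref{thm:passive}}

\subsection{An exponential-time test}

A date-$t$ \emph{plan} $m_t$ selects an act at every date-$t$ node of every problem. The number of sequences $m=(m_0,\dots,m_T)$ is at most exponential in the size of the data.

Given a passive representation, let $m_t(a)$ be the act that the strategy for $a$'s problem prescribes at $a$, given the type, the seed and the signals up to date $t$. An agent whose signals are just the plans reproduces the data by obeying them. She cannot do better, because the original agent could copy any of her strategies. So a passive representation exists if and only if there is a probability $\nu(m,\omega)$ under which obedience generates $\rho$ and is optimal in every problem.

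Obedience leads to $(\ell,\theta)$ with probability $r(\ell)\sum\nu(m,s(\ell),\theta)$, where the sum runs over the $m$ that select every act on the path to $\ell$. This is linear in $\nu$. The optimal value in $A$ is $V(A)$, where
\begin{align*}
V(\ell,m)&=\sum_\theta\nu(m,s(\ell),\theta)\,u(\ell,\theta),\\
V(a,m_0,\dots,m_{t-1})&=\sum_{m_t}\max_{f\in F(a)}\sum_{s_t}\sum_{a'\in\Gamma(a,f,s_t)}p(a')\,V(a',m_0,\dots,m_t).
\end{align*}
Require that $V(A)$ not exceed the utility from obedience, and linearize the maxima as before. The result is a linear program of exponential size, so the problem is in EXPTIME.

\subsection{A computation as a chain}

Positive parts of vectors are taken coordinatewise, and $N=2^T$ throughout.

\begin{lemma}\label{lem:machine}
There are a fixed rational $d\times d$ matrix $W$ and fixed rational vectors $v,\gamma$ for which the following problem is EXPTIME-hard. The input is an even $T\ge2$, written in unary, and a rational $z_0$ whose orbit $z_{i+1}=(Wz_i+v)_+$ stays in $[0,1]^d$. The question is whether $\gamma\cdot z_N=1$.
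\end{lemma}

\begin{proof}
Fix a deterministic one-tape Turing machine over $\{0,1\}$ that decides an EXPTIME-complete language in time $2^{\mathrm{poly}(n)}$ and never leaves a halting state. Encode a configuration by a vector $x$. It consists of the indicator of the control state and two numbers $\sum_{i\ge1}2a_i3^{-i}$, one for each half of the tape read outward from the head.

The control state and the first symbol of each half place $x$ in one of finitely many disjoint closed boxes $U_e$, since each of the two numbers lies in $[0,\frac13]$ or $[\frac23,1]$. On $U_e$ one step of the machine is a rational affine map $\phi_e$. Let $\delta_e(x)$ be the $\ell_1$-distance from $x$ to $U_e$, which is a sum of positive parts of affine functions. For a large constant $M$, the next configuration is $\sum_eh_e$, where
\[
h_e=\big(\phi_e(x)-M\delta_e(x)\one\big)_+ .
\]

Let $h=(h_e)_e$ represent the configuration $x=\sum_eh_e$. Let $g$ list $x$ and the positive parts that occur in the $\delta_e(x)$. Then $g=P_1(h)$ and the next $h$ is $P_2(g)$, where $P_1$ and $P_2$ are positive parts of affine maps. Start with an $h$ that holds the initial configuration in one block, take $g=P_1(h)$, and iterate $z=(g,h)\mapsto(P_1(h),P_2(g))$. Two iterations perform one machine step, and all entries stay in $[0,1]$. Let $\gamma\cdot z$ be the indicator of the accepting state, and choose $T$ so that the machine halts within $2^{T-1}$ steps.
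\end{proof}

\begin{lemma}\label{lem:chain}
There is a fixed nonempty rational polytope $R\subset\R^{2d+1}\times\R^{2d+1}$ with the following property. From an input of Lemma \ref{lem:machine} one can compute, in polynomial time, linear equations $L_j(y_0,y_N)=c_j$ such that the answer is yes if and only if there is a \emph{chain}: a sequence $y_0,\dots,y_N$ that satisfies these equations and has $(y_i,y_{i+1})\in R$ for all $i<N$.
\end{lemma}

\begin{proof}
Fix a rational $\varepsilon\in(0,\frac12]$ with $\|\varepsilon W^\top\mu\|_\infty\le\frac12$ for all $\mu\in[0,2]^d$. Write $y=(z,\mu,G)$, and restrict to $z\in[0,1]^d$, $\mu\in[0,2]^d$ and $|G|\le2(d+2\|v\|_1)$. Within these bounds define $R$ by
\[
z_{i+1}\ge Wz_i+v,\qquad
\mu_i\le\bar\mu_i:=\one+\varepsilon W^\top\mu_{i+1},\qquad
G_i=\one\cdot z_{i+1}-v\cdot\mu_i+\varepsilon G_{i+1}.
\]
The boundary equations fix $z_0$ and require
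\[
\mu_N=0,\qquad G_N=0,\qquad G_0=\mu_0\cdot Wz_0,\qquad\gamma\cdot z_N=1 .
\]
The third is linear because $z_0$ is given. When $\mu_N=0$ and $G_N=0$, telescoping yields
\begin{equation}\label{eq:gap}
\sum_{i<N}\varepsilon^i\big[\mu_i\cdot(z_{i+1}-Wz_i-v)+(\bar\mu_i-\mu_i)\cdot z_{i+1}\big]=G_0-\mu_0\cdot Wz_0 .
\end{equation}

In a chain the right side is zero and all products on the left are nonnegative, so they all vanish. Every coordinate of $\bar\mu_i$ is at least $\frac12$. Hence in each coordinate one of $\mu_i$ and $\bar\mu_i-\mu_i$ is positive, which forces $z_{i+1}=(Wz_i+v)_+$. The answer is then yes.

Conversely, take the true orbit and work backward from $\mu_N=0$ and $G_N=0$. Let $\mu_i$ equal $\bar\mu_i$ in the coordinates where $Wz_i+v$ is positive, and zero elsewhere. Define $G_i$ by its recursion. The bounds hold by induction, which also shows that $R$ is nonempty. The left side of \eqref{eq:gap} vanishes, so we have a chain if $\gamma\cdot z_N=1$.
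\end{proof}

\subsection{Construction of the data}

\paragraph{States.}
Consider points $x=(\tau_1,\tau_2,\tau,\pi,w_1,w_2,w_3)$, where the first three entries are scalars, $\pi\in\R^3$, and each \emph{register} $w_k$ is in $\R^{2d+1}$. Register indices are read modulo 3, and $e_1,e_2,e_3$ are the unit vectors of $\R^3$. For $\sigma\in\{-1,1\}^2$ and $k\in\{1,2,3\}$ let
\[
Q_{\sigma,k}=\big\{(\sigma_1,\sigma_2,\sigma_1\sigma_2,e_k,w):\ w_k=0,\ \ \sigma_1\sigma_2\,(-w_{k+1},w_{k+2})\in R\big\}.
\]
Let $Q$ be the convex hull of these twelve polytopes. A point of $Q$ with $(\tau_1,\tau_2)=\sigma$ has $\tau=\sigma_1\sigma_2$. If it also has $\pi=e_k$, it lies in $Q_{\sigma,k}$. Fix a constant $M$ larger than the absolute value of every coordinate on $Q$.

Let $H$ be the affine hull of $Q$. Scale down the facet inequalities of $Q$ and add one redundant inequality. This gives a finite set $S_T$ and a rational affine map $q:H\to\R^{S_T}$ whose coordinates sum to one, with $Q=\{x\in H:q(x)\ge0\}$. The map is injective because $Q$ is bounded. Put $K=|S_T|$, which does not depend on the input. The earlier $S_t$ and $\Theta$ are singletons.

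Every affine function $\varphi$ on $H$ equals $g\cdot q(\cdot)$ for a vector $g$ obtained from $\varphi$ by a fixed linear map. We call this \emph{the bet $\varphi$}. Also, within the vectors that sum to one, $q(H)$ is the solution set of finitely many fixed equations $g\cdot q=0$.

\paragraph{Triangles.}
With $\bar e=(\frac13,\frac13,\frac13)$, define
\[
\pi^t_k=\bar e+(-\tfrac12)^{T-t}(e_k-\bar e),\qquad
\alpha^t_k(x)=\tfrac13+(-2)^{T-t}(\pi_k-\tfrac13).
\]
The $\alpha^t_k$ are the barycentric coordinates of $\pi$ in the triangle with vertices $\pi^t_1,\pi^t_2,\pi^t_3$. We have $\pi^T_k=e_k$, and
\begin{equation}\label{eq:mid}
\pi^t_k=\tfrac12(\pi^{t+1}_i+\pi^{t+1}_j)\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}
Let $k_0=3$, and let $k_{t+1}$ be drawn uniformly from the two indices other than $k_t$. Let $\sigma_1,\sigma_2$ be fair signs, independent of each other and of this walk.

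\paragraph{Bets.}
The following table lists the problems and a prescribed response to each. Rows 4--6 are included for every $t$ and $k$. ``Coin'' means acceptance with probability $\frac12$.
\begin{center}
\begin{tabular}{clll}
Row & Date & Bet & Response\\\hline
1 & $T$ & each $g$ in the equations for $q(H)$ & coin\\
2 & $0$ & $L_j(-2^Tw_1,\,2^Tw_2)-c_j\tau$, for each $j$ & coin\\
3 & $0$ & $\tau_i$, for $i=1,2$ & accept iff $\sigma_i=1$\\
4 & $t$ & $\alpha^t_k-\frac12$ & accept iff $k_t=k$\\
5 & $t$ & $-\alpha^t_k$ & reject if $k_t=k$, else coin\\
6 & $t$ & $\pm w_{k,m}-M(1-\alpha^t_k)$, for each coordinate $m$ & coin if $k_t=k$, else reject
\end{tabular}
\end{center}

\paragraph{Frequencies.}
The response to a date-$t$ bet depends on a single variable $\zeta$, which is a constant, one sign $\sigma_i$, or $k_t$. Let $\chi(\zeta)$ be the prescribed acceptance probability, and put
\[
\bar x(\zeta)=\big(\E[\sigma_1\mid\zeta],\ \E[\sigma_2\mid\zeta],\ 0,\ \E[\pi^t_{k_t}\mid\zeta],\ 0,0,0\big).
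\]
This point is in $Q$. Indeed, averaging points of two polytopes $Q_{\sigma,k}$ that differ in one sign shows that $Q$ contains $(\pm1,0,0,e_k,0,0,0)$ and $(0,\pm1,0,e_k,0,0,0)$. Define
\begin{equation}\label{eq:data}
\rho(\text{accept},s)=\E\big[\chi(\zeta)\,q_s(\bar x(\zeta))\big],\qquad
\rho(\text{reject},s)=\E\big[(1-\chi(\zeta))\,q_s(\bar x(\zeta))\big].
\end{equation}
There are $O(T)$ bets. Since $\Pr(k_t=k)=\frac13+(-\frac12)^t(\one\{k=3\}-\frac13)$, the data can be computed in polynomial time. It remains to show that they have a passive representation if and only if a chain exists.

\paragraph{Paths.}
A \emph{path} is a possible value $h$ of $(k_0,\dots,k_t)$. We attach to it an ordered pair $(i,j)$ of the two indices other than its last entry $k$, and an interval $[a,b]$ of length $2^{T-t}$. The initial path gets $(1,2)$ and $[0,N]$. If $c$ is the midpoint of $[a,b]$, then
\[
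h_L=(h,j)\text{ gets }(i,k)\text{ and }[a,c],\qquad
h_R=(h,i)\text{ gets }(k,j)\text{ and }[c,b].
\]
By induction the pair is $(k+1,k+2)$ at even dates and $(k+2,k+1)$ at odd dates. In particular it is $(k+1,k+2)$ at date $T$.

\subsection{A chain yields a passive representation}

Let $y_0,\dots,y_N$ be a chain. The agent observes $\sigma$ at date 0 and $k_t$ at date $t$. On a date-$t$ path with last entry $k$, pair $(i,j)$ and interval $[a,b]$, let $X_t=(\sigma_1,\sigma_2,\sigma_1\sigma_2,\pi^t_k,w)$, where
\[
w_i=-\sigma_1\sigma_2\,2^{t-T}y_a,\qquad w_j=\sigma_1\sigma_2\,2^{t-T}y_b,\qquad w_k=0 .
\]
Then $X$ is a martingale. For $\pi$ this is \eqref{eq:mid}. Registers $i$ and $j$ each double on one branch and vanish on the other. Register $k$ takes opposite values on the two branches.

Since $X_T\in Q_{\sigma,k_T}$, every $X_t$ is in $Q$. Draw the state with probabilities $q(X_T)$. The agent's posterior at date $t$ is then $q(X_t)$, and she values the bet $\varphi$ at $\varphi(X_t)$. Inspection of the table shows that this value is positive where she is to accept, negative where she is to reject, and zero where she is to toss a coin. So the responses are optimal.

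Finally, $\E[X_t\mid\zeta]=\bar x(\zeta)$. The reason is that $\tau$ and the registers carry the factor $\sigma_1\sigma_2$, and $\zeta$ reveals at most one of the two signs. Hence the responses generate \eqref{eq:data}.

\subsection{A passive representation yields a chain}

Take any passive representation, and let $q_t$ be the agent's posterior about $s_T$ after the date-$t$ signal. This is a martingale, common to all the problems. Almost surely she accepts a date-$t$ bet $g$ only if $g\cdot q_t\ge0$, and rejects it only if $g\cdot q_t\le0$. Therefore
\begin{equation}\label{eq:parts}
\E(g\cdot q_t)_+=\sum_sg(s)\,\rho(\text{accept},s),\qquad
\E(-g\cdot q_t)_+=-\sum_sg(s)\,\rho(\text{reject},s).
\end{equation}

\noindent\emph{Step 1: what the bets force.}
We combine \eqref{eq:parts} with \eqref{eq:data}, row by row. All statements hold almost surely.

In row 1 both quantities in \eqref{eq:parts} are zero. Thus $q_T\in q(H)$, and since $q_T\ge0$, in fact $q_T\in q(Q)$. So $q_t=q(X_t)$ for a martingale $X$ with values in $Q$. Row 2 likewise gives
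\begin{equation}\label{eq:root}
L_j(-2^Tw_1,\,2^Tw_2)=c_j\tau\qquad\text{at }X_0 .
\end{equation}

Row 3 gives $\E|\tau_i(X_0)|=1$, so $\tau_i(X_0)=\pm1$. A martingale in $[-1,1]$ stays at an endpoint once it is there. Hence $\tau_1$, $\tau_2$ and $\tau=\tau_1\tau_2$ do not change over time.

In row 5 the positive part has mean zero, so $\alpha^t_k(X_t)\ge0$ for all $k$. These three numbers sum to one. Row 4 gives $\E|\alpha^t_k(X_t)-\frac12|=\frac12$, so each of them is 0 or 1. Thus $\pi(X_t)=\pi^t_{\kappa_t}$ for a random index $\kappa_t$.

The prior fixed by the data gives $\E\,\pi(X_0)=\pi^0_3$, so $\kappa_0=3$. By \eqref{eq:mid} and the martingale property, $\kappa_{t+1}$ is uniform on the two indices other than $\kappa_t$, given the information at date $t$. In row 6 the positive part again has mean zero, so $w_{\kappa_t}(X_t)=0$.

\medskip\noindent\emph{Step 2: reading off the chain.}
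For a date-$t$ path $h$ with last entry $k$ and pair $(i,j)$, put
\[
\hat w(h)=\E\big[\tau\,w(X_t)\mid(\kappa_0,\dots,\kappa_t)=h\big],\qquad
y(h)=-2^{T-t}\hat w_i(h),\qquad y'(h)=2^{T-t}\hat w_j(h).
\]
For $t<T$, Step 1 gives $\hat w(h)=\frac12(\hat w(h_L)+\hat w(h_R))$ and $\hat w_k(h)=\hat w_j(h_L)=\hat w_i(h_R)=0$. Reading the first identity in registers $i$, $j$ and $k$ gives, respectively,
\[
y(h)=y(h_L),\qquad y'(h)=y'(h_R),\qquad y'(h_L)=y(h_R).
\]

At date $T$ we have $X_T\in Q_{(\tau_1,\tau_2),\kappa_T}$, so $(y(h),y'(h))\in R$ by convexity. By backward induction, each path $h$ with interval $[a,b]$ admits a sequence $y_a,\dots,y_b$ from $y(h)$ to $y'(h)$ whose consecutive pairs lie in $R$. For the initial path this gives $y_0,\dots,y_N$. Multiplying \eqref{eq:root} by $\tau$ and taking expectations gives $L_j(y_0,y_N)=c_j$. So the sequence is a chain.

By Lemmas \ref{lem:machine} and \ref{lem:chain}, passive representability is EXPTIME-hard with $K$ states. \qed

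\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Afriat, S. (1967). The construction of utility functions from expenditure data. \emph{International Economic Review} 8.
\item Balaji, N., S. Kiefer, P. Novotn\'y, G. P\'erez and M. Shirmohammadi (2019). On the complexity of value iteration. \emph{ICALP}; arXiv:1807.04920.
\item Caplin, A. and M. Dean (2015). Revealed preference, rational inattention, and costly information acquisition. \emph{American Economic Review} 105.
\item Caplin, A. and D. Martin (2015). A testable theory of imperfect perception. \emph{Economic Journal} 125.
\item Chambers, C., Y. Masatlioglu and C. Turansick (2024). Correlated choice. \emph{Theoretical Economics} 19.
\item Deb, R. and L. Renou (2021). Dynamic choices and common learning. arXiv:2105.03683.
\item de Oliveira, H., T. Denti, M. Mihm and K. Ozbek (2017). Rationally inattentive preferences and hidden information costs. \emph{Theoretical Economics} 12.
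\item de Oliveira, H. and R. Lamba (2025). Rationalizing dynamic choices. arXiv:2504.05251.
\item Dillenberger, D., R. V. Krishna and P. Sadowski (2023). Subjective information choice processes. \emph{Theoretical Economics} 18.
\item Dobkin, D., R. Lipton and S. Reiss (1979). Linear programming is log-space hard for P. \emph{Information Processing Letters} 8.
\item Doval, L., R. Eilat, T. Liu and Y. Zhou (2024). Revealed information. arXiv:2411.13293.
\item Duraj, J. (2018). Dynamic random subjective expected utility. arXiv:1808.00296.
\item Frick, M., R. Iijima and T. Strzalecki (2019). Dynamic random utility. \emph{Econometrica} 87.
\item Hartmanis, J. and R. Stearns (1965). On the computational complexity of algorithms. \emph{Transactions of the AMS} 117.
\item Kashaev, N., V. Aguiar, M. Pl\'avala and C. Gauthier (2023). Dynamic and stochastic rational behavior. arXiv:2302.04417.
\item Khachiyan, L. (1979). A polynomial algorithm in linear programming. \emph{Soviet Mathematics Doklady} 20.
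\item Lin, Y.-H. (2022). Stochastic choice and rational inattention. \emph{Journal of Economic Theory} 202.
\item Lu, J. (2016). Random choice and private information. \emph{Econometrica} 84.
\item Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics} 16.
\item Savitch, W. (1970). Relationships between nondeterministic and deterministic tape complexities. \emph{Journal of Computer and System Sciences} 4.
\item Siegelmann, H. and E. Sontag (1995). On the computational power of neural nets. \emph{Journal of Computer and System Sciences} 50.
\item Smeulders, B., L. Cherchye and B. De Rock (2021). Nonparametric analysis of random utility models: computational tools for statistical testing. \emph{Econometrica} 89.
\item Steiner, J., C. Stewart and F. Mat\v ejka (2017). Rational inattention dynamics: inertia and delay in decision-making. \emph{Econometrica} 85.
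\end{list}

\end{document}
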